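% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}

\magnification=\magstep1

\hsize = 6.3 truein
\vsize = 8.5 truein
\topskip = .25in

\document

\topmatter
\title Multiple homogeneity and Menger curves
\endtitle

\abstract Assuming the continuum hypothesis, for every $n$ we construct a separable, first countable, locally connected Hausdorff continuum of dimension one that is $n$-homogeneous but not $(n+1)$-homogeneous. We also construct one that is primitively homogeneous but not bihomogeneous. For metric continua we prove, with no set-theoretic assumption, that 2-homogeneity implies $n$-homogeneity for all $n$ whenever small homeomorphisms can squeeze the alternate links of long chains. The general metric problems remain open. \endabstract

\endtopmatter

\heading Introduction
\endheading

Call a space {\it $n$-homogeneous\/} if its homeomorphism group is transitive on $n$-point subsets, and {\it strongly $n$-homogeneous\/} if the group is transitive on $n$-tuples of distinct points. A space is {\it bihomogeneous\/} if any two of its points are interchanged by some homeomorphism. A homogeneous space is {\it primitively homogeneous\/} if the only equivalence relations on it that are invariant under all homeomorphisms are equality and the total relation. A {\it Hausdorff continuum\/} is a nondegenerate compact connected Hausdorff space, and a {\it continuum\/} is a metrizable one.

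B.~Knaster asked whether a homogeneous space must be bihomogeneous, and D.~van~Dantzig asked the same for continua. K.~Kuperberg \cite{KuK1} found a locally connected counterexample. She later reduced the dimension to four by using products of Menger compacta \cite{KuK2}, and G.~Kuperberg \cite{KuG} reduced it to three. Other examples are due to P.~Minc \cite{Minc} and to A.~Clark and R.~Fokkink \cite{CF}. Each of these spaces carries an invariant equivalence relation, given by fibers or by arc components. This led G.~Kuperberg \cite{KuG} to ask whether a primitively homogeneous continuum can fail to be bihomogeneous.

For the higher degrees of homogeneity, introduced by C.~E.~Burgess \cite{Bu}, no continuum is known to distinguish one degree from the next. G.~S.~Ungar \cite{Un} proved that a 2-homogeneous continuum is locally connected, and that an $n$-homogeneous continuum other than the circle is strongly $n$-homogeneous. It has remained open whether a 2-homogeneous continuum is $n$-homogeneous for every $n$. J.~Kennedy \cite{Ke} showed that it is, and that it is even strongly locally homogeneous, if some nontrivial homeomorphism is the identity on a nonempty open set. The survey \cite{ChK} asks whether there is any Tychonoff space that is 2-homogeneous but not 3-homogeneous, or strongly 4-homogeneous but not strongly 5-homogeneous.

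We show that, under the continuum hypothesis (CH), all the degrees are distinct for Hausdorff continua that are separable, first countable, locally connected and one-dimensional (Theorem 1). In the same class we give a primitively homogeneous example that is not bihomogeneous (Theorem 2). These spaces are not metrizable, so they do not settle the questions for metric continua. There we obtain only a partial result: Theorem 3 replaces Kennedy's hypothesis by one that does not require any homeomorphism to have a fixed point.

The examples are inverse limits of $\omega_1$ Menger curves. Along the way we add generic homeomorphisms that carry out the required motions, and we destroy every other homeomorphism by replacing an orbit with arcs. Replacing points by continua is V.~V.~Fedorchuk's method of resolutions \cite{Fe}. Long inverse limits of Menger curves were used by J.~E.~Hart and K.~Kunen \cite{HK}, and a transfinite destruction of all homeomorphisms outside a given group by J.~van~Mill \cite{vM}. The choice of exponents in Lemma 9 follows A.~M.~Gleason \cite{Gl}, and the last step in the proof of Theorem 3 follows F.~D.~Ancel \cite{Anc}.

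\heading 1. Thin groups\endheading

Let $M$ be a Menger curve and $I=[0,1]$. Paths $I\to M$ form a complete metric space in the uniform metric. A closed set $Z\subset M$ is a {\it $Z$-set\/} if the paths missing $Z$ are dense; this agrees with the usual definition \cite{Bes}. Equivalently, $V-Z$ is nonempty and connected for every nonempty connected open set $V$. It suffices to check this for $V$ in a base. Points and finite unions of $Z$-sets are $Z$-sets. An arc that is a $Z$-set is a {\it $Z$-arc}.

We use the following results of R.~D.~Anderson \cite{An} and M.~Bestvina \cite{Bes}. The last one combines Bestvina's near-homeomorphism theorem with M.~Brown's theorem \cite{Br}.

\roster
\item"(M1)" A locally connected one-dimensional continuum is a Menger curve if and only if it has no local cut points and no nonempty planar open subsets.

\item"(M2)" The embeddings of $I$ onto $Z$-arcs form a residual set of paths.

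\item"(M3)" Every bijection between finite subsets of $M$ extends to a homeomorphism of $M$. For every $\epsilon>0$ there is a $\delta>0$ such that each homeomorphism between $Z$-sets moving points less than $\delta$ extends to a homeomorphism of $M$ moving points less than $\epsilon$.

\item"(M4)" The inverse limit of a sequence of Menger curves with monotone surjective bonding maps is a Menger curve.
\endroster

\definition{Definition} A countable group $\Gamma$ of homeomorphisms of $M$ is {\it thin\/} if the fixed point set $\operatorname{Fix}\gamma$ is a $Z$-set for every $\gamma\neq 1$ in $\Gamma$. \enddefinition

\proclaim{Lemma 1} If $\gamma$ is a homeomorphism of $M$ and $\operatorname{Fix}\gamma$ is a $Z$-set, then the paths $f$ with $f(I)\cap\gamma f(I)=\emptyset$ form a dense open set. \endproclaim

\demo{Proof} Openness is clear. Start with a path $f$ missing $\operatorname{Fix}\gamma$. Divide $I$ into closed intervals $I_j$ so short that $f(I_i)\cap\gamma f(I_j)=\emptyset$ whenever $I_i\cap I_j\neq\emptyset$. This persists under small changes of $f$.

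If $I_i$ and $I_j$ are disjoint, the same condition is open and dense. Indeed, by (M2) we may assume that $\gamma f(I_j)$ is a $Z$-set. Then we change $f$ slightly near $I_i$, and not on $I_j$, so that $f(I_i)$ misses this set. There are only finitely many pairs $i,j$. \qed\enddemo

\proclaim{Lemma 2} Let $\Gamma$ be thin and let $A\subset M$ be a countable $\Gamma$-invariant set. Let $p=(p_1,\dots,p_k)$ and $q=(q_1,\dots,q_k)$ each consist of distinct points of $A$. There is a homeomorphism $g$ with $gp=q$ such that the group $\Gamma'$ generated by $\Gamma$ and $g$ is thin and has the following properties. Suppose that $w\in\Gamma'$ and that the tuples $x$ and $wx$ both lie in $A^r$.
\roster
\item"(a)" One can pass from $x$ to $wx$ by finitely many moves, each of which applies an element of $\Gamma$ or exchanges a tuple $(p_{i_1},\dots,p_{i_r})$ with $(q_{i_1},\dots,q_{i_r})$.
\item"(b)" If $x$ has more than $k$ distinct entries, then $w\in\Gamma$.
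\endroster
\endproclaim

\demo{Proof} By (M2), Lemma 1 and the Baire theorem, we can choose successively $Z$-arcs $J_1,J_2,\dots$ whose parametrizations form a dense set of paths, and whose translates $\gamma J_i$ ($\gamma\in\Gamma$, $i\geq1$) are pairwise disjoint and miss $A$. Let $\Cal C$ consist of these translates and the one-point subsets of $A$. The homeomorphisms $g$ with $gp=q$ form a nonempty completely metrizable space $\Cal G$.

Consider words
$$w=\gamma_m g^{e_m}\cdots\gamma_1g^{e_1}\gamma_0,\qquad m\geq1,\quad e_i=\pm1,\quad \gamma_i\in\Gamma,$$
that are {\it reduced\/}: $\gamma_i\neq1$ whenever $0<i<m$ and $e_{i+1}=-e_i$. For $C\in\Cal C$, call $(w,C)$ {\it exceptional\/} if, for some $j$, either $e_1=1$ and $\gamma_0C=\{p_j\}$, or $e_1=-1$ and $\gamma_0C=\{q_j\}$. Put $C_0=C$ and $C_i=g^{e_i}\gamma_{i-1}C_{i-1}$.

We claim that for a residual set of $g\in\Cal G$ and every nonexceptional $(w,C)$, the set $C_m$ misses
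\roster
\item"(i)" every member of $\Cal C$,
\item"(ii)" every $\gamma C_j$ with $\gamma\in\Gamma$ and $0<j<m$,
\item"(iii)" every $\gamma C_m$ with $\gamma\in\Gamma$ and $\gamma\neq1$.
\endroster
These are countably many open conditions on $g$. We prove that each is dense, by induction on $m$.

Let $g$ satisfy the claim for all shorter words. Assume $e_m=1$; the other case follows by interchanging $g$ with $g^{-1}$ and $p$ with $q$. Let $S$ be the union of $\{p_1,\dots,p_k\}$, the sets $\gamma_{i-1}C_{i-1}$ with $i<m$ and $e_i=1$, and the sets $C_i$ with $i<m$ and $e_i=-1$. Then $S$ is a $Z$-set, and a homeomorphism that agrees with $g$ on $S$ belongs to $\Cal G$ and gives the same sets $C_1,\dots,C_{m-1}$.

The set $E=\gamma_{m-1}C_{m-1}$ misses $S$. For $m=1$ this holds because $(w,C)$ is not exceptional. For $m>1$, conditions (i) and (ii) for $C_{m-1}$ take care of every part of $S$ except possibly $C_{m-1}$ itself. That part occurs only if $e_{m-1}=-1$. In that case $\gamma_{m-1}\neq1$, and (iii) applies.

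Thus $gE$ is a point or a $Z$-arc disjoint from $gS$. By (M2) and Lemma 1, an arbitrarily small change in its embedding gives a point or $Z$-arc that misses $gS$ and satisfies any one prescribed condition of type (i), (ii) or (iii). By (M3), the change is realized by a small homeomorphism $\theta$ that is the identity on $gS$. Then $\theta g\in\Cal G$ satisfies the prescribed condition. This proves the claim.

Fix such a $g$. Every $w\in\Gamma'-\Gamma$ is represented by a reduced word. By (i), $wJ_i\cap J_i=\emptyset$ for all $i$, so $\operatorname{Fix}w$ is a $Z$-set. Hence $\Gamma'$ is thin.

If a point $x$ and its image $wx$ lie in $A$, then $(w,\{x\})$ is exceptional by (i). So $g^{e_1}\gamma_0x\in A$, and the argument can be repeated with the rest of the word. Therefore, as $w$ is applied to $x$, each letter $g$ acts on some $p_j$ and each letter $g^{-1}$ acts on some $q_j$. This gives (a) and (b). \qed\enddemo

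\proclaim{Lemma 3} Let $\Gamma$ be thin, and let $N$ be a countable union of $Z$-sets. If $h$ is a homeomorphism of $M$ and $h(x)\in\Gamma x$ for every $x\notin N$, then $h\in\Gamma$. \endproclaim

\demo{Proof} Let $F_\gamma=\{x\,|\,h(x)=\gamma(x)\}$. For $\gamma\neq\gamma'$ the set $F_\gamma\cap F_{\gamma'}$ lies in the $Z$-set $\operatorname{Fix}(\gamma^{-1}\gamma')$. Hence the interiors of the sets $F_\gamma$ are pairwise disjoint. Let $K$ be the complement of the union of these interiors. Since $M$ is connected, it is enough to show that $K=\emptyset$.

Suppose not. By the Baire theorem in $K$, there is a connected open set $V$ such that $V\cap K$ is nonempty and lies either in a $Z$-set $Z$ or in a single $F_\gamma$. We show that $V$ lies in one of the sets $F_\gamma$, which contradicts $V\cap K\neq\emptyset$.

In the first case the connected set $V-Z$ misses $K$, so it lies in a single $F_\gamma$. It is dense in $V$, so $V\subset F_\gamma$.

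In the second case, let $\gamma'\neq\gamma$ and $W=V\cap\operatorname{int}F_{\gamma'}$. The boundary of $W$ in $V$ lies in $V\cap K\cap F_{\gamma'}$, and hence in $Z=\operatorname{Fix}(\gamma^{-1}\gamma')$. Thus $W-Z$ is open and closed in the connected set $V-Z$. It follows that $W=\emptyset$ or $V\subset F_{\gamma'}$. If $W=\emptyset$ for every $\gamma'\neq\gamma$, then $V\subset F_\gamma$. \qed\enddemo

\heading 2. Replacing orbits by arcs\endheading

\definition{Definition} A {\it $Z$-map\/} is a monotone surjection between Menger curves under which the preimage of every $Z$-set is a $Z$-set. \enddefinition

A composition of $Z$-maps is a $Z$-map. If the action of a thin group lifts along a $Z$-map $\pi$, then the lifted group is thin, because the fixed points of the lift of $\gamma$ lie in $\pi^{-1}(\operatorname{Fix}\gamma)$.

\proclaim{Lemma 4} The inverse limit of a sequence of Menger curves $M_k$ and $Z$-maps is a Menger curve, and the projections $\pi_k$ are $Z$-maps. \endproclaim

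\demo{Proof} The limit is a Menger curve by (M4), and the projections are monotone. Let $Z\subset M_j$ be a $Z$-set, and let $Z_k$ be its preimage in $M_k$ for $k\geq j$. The sets $\pi_k^{-1}(V)$, with $k\geq j$ and $V$ nonempty, connected and open, form a base of connected sets. Each set $\pi_k^{-1}(V)-\pi_j^{-1}(Z)=\pi_k^{-1}(V-Z_k)$ is nonempty and connected. \qed\enddemo

\proclaim{Lemma 5} Let $\Gamma$ be thin, and let $x\in M$ have trivial stabilizer. There is a $Z$-map $\pi:M'\to M$ whose fibers over $\Gamma x$ are $Z$-arcs and whose other fibers are points, such that the action of $\Gamma$ lifts to $M'$. \endproclaim

\demo{Proof} Let $J$ be a $Z$-arc in a Menger curve $L$. By (M1), the quotient $L/J$ is a Menger curve. So there is a map $c:L\to M$ that collapses $J$ to $x$ and is a homeomorphism from $L-J$ onto $M-\{x\}$. Extend a homeomorphism $J\to I$ to a map $r:L\to I$. For $s=\gamma x$ define $\phi_s:M-\{s\}\to I$ by $\phi_s=rc^{-1}\gamma^{-1}$. For $F\subset\Gamma x$ put
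$$M_F=\{(y,t)\in M\times I^F\,|\,t_s=\phi_s(y)\text{ whenever }s\neq y\}.$$
This is a compact space. Its fibers over points of $F$ are arcs, and its other fibers over $M$ are points.

For $s=\gamma x$, the map $(\gamma c,r)$ is a homeomorphism of $L$ onto $M_{\{s\}}$. If $F$ is finite, then $M_F$ is connected and locally homeomorphic to the spaces $M_{\{s\}}$. Hence $M_F$ is a Menger curve by (M1), and its nondegenerate fibers are $Z$-arcs.

The projection $M_{F\cup\{s\}}\to M_F$ collapses one $Z$-arc $J_s$. It is a $Z$-map. Indeed, let $V$ be a nonempty connected open set in the domain, and let $Z$ be a $Z$-set in $M_F$. The set $V-J_s$ is connected and projects homeomorphically onto an open set. Removing the preimage of $Z$ from it therefore leaves a connected set that is dense in $V$. Consequently $V$ minus the preimage of $Z$ is nonempty and connected.

By Lemma 4, $M'=M_{\Gamma x}$ is a Menger curve and its projection to $M$ is a $Z$-map. Since $\phi_{\gamma s}(\gamma y)=\phi_s(y)$, the formula $\gamma(y,t)=(\gamma y,(t_{\gamma^{-1}s})_s)$ lifts the action. \qed\enddemo

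\heading 3. The long inverse limit\endheading

Assume CH in this section. For $\alpha<\omega_1$ we construct a Menger curve $X_\alpha$, a thin group $\Gamma_\alpha$ acting on it, and a countable family of points and $Z$-arcs in $X_\alpha$, called {\it protected\/} sets. The bonding maps $X_\beta\to X_\alpha$ are $Z$-maps. The group $\Gamma_\alpha$ lifts to $X_\beta$ and is regarded as a subgroup of $\Gamma_\beta$. The bonding maps are one-to-one over protected sets, and we identify these sets with their preimages, which remain protected.

Let $X_0$ be a Menger curve and $\Gamma_0=\{1\}$. Protect the points of a countable dense set $D\subset X_0$. At a limit ordinal take the inverse limit of the spaces, the union of the groups, and the sets already protected; Lemma 4 applies. The passage from $\beta$ to $\beta+1$ is of one of two kinds.

\roster
\item {\it Enlarging.} The space is unchanged, and $\Gamma_{\beta+1}$ is a thin group containing $\Gamma_\beta$, possibly equal to it.

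\item {\it Splitting.} Lemma 5 is applied to an orbit of $\Gamma_\beta$ that misses all protected sets. The group is unchanged, and the new arcs become protected.
\endroster

\noindent Before either step we may protect one additional point.

The steps are dictated by {\it tasks}. Each $X_\alpha$ poses a {\it test\/} for every homeomorphism $h$ of $X_\alpha$. It also poses {\it motion tasks}, which are certain finite tuples of its points, specified in the proofs of the theorems. By CH there are $\aleph_1$ tasks at each level. So the usual bookkeeping lets us treat every task posed by $X_\alpha$ at its own stage $\beta\geq\alpha$.

A motion task is ignored unless each of its entries has a one-point preimage in $X_\beta$. If each has, the task is regarded as a tuple in $X_\beta$ and is treated by an enlarging step.

To treat the test for $h$, let $S\subset X_\alpha$ be the countable set of points with nondegenerate preimages in $X_\beta$.

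\roster
\item"(T1)" If $h(S)\neq S$, choose $s\in S$ such that $h(s)$ or $h^{-1}(s)$ is not in $S$. Protect the one-point preimage of that point.

\item"(T2)" Suppose that $h(S)=S$ and that $h$ is covered by a homeomorphism $h'\notin\Gamma_\beta$ of $X_\beta$. Apply Lemma 3 with $N$ the union of all translates of protected sets and all fixed point sets of nontrivial elements of $\Gamma_\beta$. This gives a point $x\notin N$ with $h'(x)\notin\Gamma_\beta x$. Protect $h'(x)$ and split the orbit of $x$.
\endroster

\noindent In all other cases do nothing.

Let $X$ be the inverse limit, with projections $\pi_\alpha:X\to X_\alpha$. The group $\Gamma=\bigcup\Gamma_\alpha$ acts on $X$. Since new arcs are protected, the preimage of a point of $X_\alpha$ is split at most once. Thus, for $\alpha<\beta<\omega_1$, every nondegenerate fiber of $X_\beta\to X_\alpha$ is a protected $Z$-arc, and there are only countably many such fibers.

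\proclaim{Lemma 6} The space $X$ is a separable, first countable, locally connected Hausdorff continuum of covering dimension one. Every point of $X$ is a fiber of $\pi_\alpha$ for all large $\alpha$. A homeomorphism of $X_\alpha$ is covered by at most one homeomorphism of $X$, and by at most one of $X_\beta$. \endproclaim

\demo{Proof} An inverse limit of locally connected one-dimensional continua with monotone surjective bonding maps is a locally connected Hausdorff continuum of dimension one. For $x\in X$, at most one splitting step affects the projections of $x$. Hence $\{x\}$ is a fiber of $\pi_\alpha$ for all large $\alpha$. As $\pi_\alpha$ is closed, $x$ has a countable base.

Every nonempty open subset of $X_\beta$ contains a one-point fiber of $X_\beta\to X_\alpha$, since the other fibers form a meager set. Therefore every nonempty open subset of $X$ contains an entire fiber of $\pi_\alpha$. It follows that the closure of $D$, which projects onto $X_0$, is all of $X$.

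Suppose that a homeomorphism $k\neq1$ of $X$ or of $X_\beta$ covers the identity of $X_\alpha$. Choose a nonempty open set $U$ with $U\cap kU=\emptyset$. Then $U$ contains a fiber, which $k$ must preserve. This is a contradiction, and uniqueness follows. \qed\enddemo

\proclaim{Lemma 7} Every homeomorphism of $X$ belongs to $\Gamma$. \endproclaim

\demo{Proof} Let $H$ be a homeomorphism of $X$. Every map of $X$ into a metrizable compactum factors through some $\pi_\alpha$. Choose $\alpha_0<\alpha_1<\cdots$ such that $\pi_{\alpha_i}H$ and $\pi_{\alpha_i}H^{-1}$ factor through $\pi_{\alpha_{i+1}}$, and let $\alpha=\sup\alpha_i$. Then $H$ covers a homeomorphism $h$ of $X_\alpha$. Let $\beta$ be the stage at which $h$ was tested.

Case (T1) did not occur, for otherwise $H$ or $H^{-1}$ would map a nondegenerate fiber of $\pi_\alpha$ onto a point. So $h(S)=S$. The fibers of $\pi_\beta$ are the fibers of $\pi_\alpha$ over $X_\alpha-S$ and the individual points of $\pi_\alpha^{-1}(S)$. Hence $H$ permutes the fibers of $\pi_\beta$, and so it covers a homeomorphism $h'$ of $X_\beta$. By Lemma 6, $h'$ is the only homeomorphism of $X_\beta$ covering $h$.

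If $h'\notin\Gamma_\beta$, then (T2) occurred, and $H$ maps the arc $\pi_\beta^{-1}(x)$ onto the point $\pi_\beta^{-1}(h'(x))$. This is impossible. Thus $h'\in\Gamma_\beta$, and $H$ is its lift by Lemma 6. \qed\enddemo

\proclaim{Theorem 1} Assume CH. For every $n\geq1$ there is a separable, first countable, locally connected Hausdorff continuum $X$ of dimension one that is strongly $n$-homogeneous but not $(n+1)$-homogeneous. Moreover, $X$ has a countable dense subset $D$ such that the identity is the only homeomorphism mapping some $n+1$ points of $D$ into $D$. \endproclaim

\demo{Proof} The motion tasks are the pairs $(p,q)$, where each of $p$ and $q$ is an $n$-tuple of distinct points. Treat such a task by Lemma 2, with $A$ a countable $\Gamma_\beta$-invariant set containing $D$ and the entries of $p$ and $q$.

Given two such tuples in $X$, choose $\alpha$ so that all their entries are fibers of $\pi_\alpha$. The task posed by their projections is not ignored, and it supplies an element of $\Gamma$ taking the first tuple to the second.

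Suppose that $w\in\Gamma$ maps $n+1$ points of $D$ into $D$, and let $\alpha$ be least with $w\in\Gamma_\alpha$. Splitting steps and limit stages create no new elements. By Lemma 2(b), $w$ is not created at an enlarging step either. Hence $\alpha=0$ and $w=1$. By Lemma 7, the same holds for all homeomorphisms of $X$. In particular, distinct $(n+1)$-point subsets of $D$ are inequivalent. \qed\enddemo

\proclaim{Theorem 2} Assume CH. There is a separable, first countable, locally connected Hausdorff continuum of dimension one that is primitively homogeneous but not bihomogeneous. \endproclaim

\demo{Proof} Fix distinct points $d_1,d_2\in D$. We arrange that no $\Gamma_\beta$ contains an element interchanging them. Only enlarging steps need to be checked. There are two kinds of motion tasks.

A task of the first kind is a pair of points. Treat it as in Theorem 1 with $n=1$. By Lemma 2(b), no new element interchanges $d_1$ and $d_2$. These tasks make $X$ homogeneous.

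A task of the second kind is a triple $(x,y,z)$ with $x\neq y$ and $x\neq z$. Let $A_0$ be a countable $\Gamma_\beta$-invariant set containing $d_1,d_2,x,y,z$. Choose $u\notin A_0$ with trivial stabilizer, and put $A=A_0\cup\Gamma_\beta u$. Lemma 2 gives a homeomorphism $g_1$ with $g_1(x,y)=(x,u)$, generating with $\Gamma_\beta$ a thin group $\Gamma'$. Apply Lemma 2 again, to $\Gamma'$ and $\Gamma'A$, to obtain $g_2$ with $g_2(x,y)=(z,u)$. Let $\Gamma_{\beta+1}$ be generated by $\Gamma'$ and $g_2$.

By two applications of Lemma 2(a), on ordered pairs of distinct points of $A$ the equivalence under $\Gamma_{\beta+1}$ is generated by equivalence under $\Gamma_\beta$ and the identifications
$$(x,u)\sim(x,y)\sim(z,u),\qquad (u,x)\sim(y,x)\sim(u,z).$$
The $\Gamma_\beta$-orbits of $(x,u)$, $(z,u)$, $(u,x)$ and $(u,z)$ are four distinct orbits, none of which meets $A_0\times A_0$. Each of the four is attached to just one other orbit. Therefore no two distinct $\Gamma_\beta$-orbits in $A_0\times A_0$ become equivalent. In particular, $(d_1,d_2)$ and $(d_2,d_1)$ remain inequivalent. By Lemma 7, $X$ is not bihomogeneous.

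Finally, let $\approx$ be an invariant equivalence relation on $X$ with $x\approx y$ for some $x\neq y$, and let $z\neq x$. Choose $\alpha$ so that $x$, $y$ and $z$ are fibers of $\pi_\alpha$. The corresponding task gives $g_1,g_2\in\Gamma$ with $g_1x=x$, $g_2x=z$ and $g_1y=g_2y$. Hence $x\approx g_1y=g_2y\approx z$, and $\approx$ is the total relation. \qed\enddemo

\remark{Remark} None of these spaces is metrizable. By \cite{An}, a homogeneous locally connected metric curve is a circle or a Menger curve, and both are bihomogeneous and $n$-homogeneous for all $n$. \endremark

\heading 4. Metric continua\endheading

From now on CH is not assumed, and $X$ is a continuum with a metric $d$. For a homeomorphism $g$ let $\|g\|=\max_xd(gx,x)$. A finite family of pairs of points can be {\it $\epsilon$-squeezed\/} if there are homeomorphisms $f_k$ with $\|f_k\|\leq\epsilon$ such that $d(f_kx,f_ky)\to0$ for every pair $\{x,y\}$ in the family.

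\definition{Definition} The continuum $X$ is {\it chain compressible\/} if there is a $\lambda>0$ with the following property. For every $\epsilon>0$ there are points $x_0,\dots,x_m$ with $d(x_0,x_m)\geq\lambda$ such that the family of pairs $\{x_i,x_{i+1}\}$ with $i$ even can be $\epsilon$-squeezed, and so can the family with $i$ odd. \enddefinition

A strongly locally homogeneous, locally connected continuum without local cut points is chain compressible. Cut an arc into short pieces, enclose alternate pieces in disjoint small connected open sets, and squeeze inside each of these sets. Thus, apart from the circle, the continua in Kennedy's theorem are chain compressible.

In Lemmas 8--10 assume that $X$ is chain compressible and strongly $n$-homogeneous, where $n\geq2$. Let $F_k$ be the space of $k$-tuples of distinct points, with the maximum metric. The theorem of E.~G.~Effros \cite{Ef, Anc} gives, for $k\leq n$:

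\roster
\item"(E)" If $p^j\to p$ in $F_k$, there are homeomorphisms $a_j$ with $a_jp=p^j$ and $\|a_j\|\to0$.
\endroster

A tuple is {\it $\rho$-separated\/} if its entries are more than $\rho$ apart. For a closed relation $\Delta\subset X\times X$, let $|\Delta|$ be the maximum of $d$ on $\Delta$. Relations are composed from left to right. A sequence of homeomorphisms $g_k$ {\it follows\/} $\Delta$ if every accumulation point of every sequence $(x_k,g_kx_k)$ lies in $\Delta$. In that case $\limsup\|g_k\|\leq|\Delta|$. If $g_k$ follows $\Delta$ and $h_k$ follows $\Delta'$, then $h_kg_k$ follows $\Delta\Delta'$.

\proclaim{Lemma 8} For every $\epsilon>0$ there is a closed, reflexive, symmetric relation $\Delta$ such that
\roster
\item"(a)" $|\Delta|\leq6\epsilon$, and $|\Delta^m|\geq\lambda$ for some $m$;
\item"(b)" if $p$ is a $12\epsilon$-separated $n$-tuple and $(p_i,q_i)\in\Delta$ for all $i$, then there is a sequence $g_k$ following $\Delta$ with $g_kp=q$.
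\endroster
\endproclaim

\demo{Proof} Take $x_0,\dots,x_m$ as in the definition, and a sequence $f_k$ squeezing the even links. After passing to a subsequence, the graphs of the $f_k$ converge in the Hausdorff metric to a relation $\Phi$ with $|\Phi|\leq\epsilon$. The relation $\Phi\Phi^{-1}$ is reflexive and symmetric, and it contains the even links. Obtain $\Psi$ in the same way from the odd links, and put
$$\Delta=\Phi\Phi^{-1}\Psi\Psi^{-1}\Phi\Phi^{-1}.$$
Then (a) holds.

Suppose that $p,q\in F_n$ and $(p_i,q_i)\in\Phi$ for all $i$. There are tuples $p^k\to p$ with $f_kp^k\to q$. By (E), choose $a_k$ and $b_k$ tending to the identity with $a_kp=p^k$ and $b_kq=f_kp^k$. The sequence $b_k^{-1}f_ka_k$ follows $\Phi$ and takes $p$ to $q$. The same argument applies to $\Phi^{-1}$, $\Psi$ and $\Psi^{-1}$. In (b), all the intermediate tuples are within $6\epsilon$ of $p$, so they lie in $F_n$. Compose the six resulting sequences. \qed\enddemo

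For $x,x'\in F_{n+1}$ write $x\to_\sigma x'$ if $x'$ is in the closure of $\{gx\,|\,\|g\|\leq\sigma\}$. If $x\to_\sigma x'\to_\tau x''$, then $x\to_{\sigma+\tau}x''$. Below, $y$ denotes an $n$-tuple.

\proclaim{Lemma 9} For every $t\in(0,\lambda)$ there are points $z$ and $w$ with $d(z,w)=t$ such that
$$(y,z)\to_{2t}(y,w)\to_{2t}(y,z)$$
whenever $(y,z)$ is $4t$-separated. \endproclaim

\demo{Proof} Let $6\epsilon<t$, take $\Delta$ from Lemma 8, and let $N$ be the largest integer with $|\Delta^N|\leq t$. Then $|\Delta^N|>t-6\epsilon$. Choose a $\Delta$-chain $z_0,\dots,z_N$ with $d(z_0,z_N)=|\Delta^N|$.

Suppose that $(y,z_0)$ is $(2t+12\epsilon)$-separated. We show, for $j=0,\dots,N$, that some sequence following $\Delta^j$ takes $(y,z_0)$ to tuples converging to a tuple $(y^j,z_j)$ of the following form: $y^j$ agrees with $y$ except possibly at one index $i\in\{1,2\}$, where $(y_i,y^j_i)\in\Delta$.

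For $j=0$ use the identity. Given the assertion for $j<N$, let $i'$ be the other index in $\{1,2\}$. The tuple $(y^j,z_j)$ is $12\epsilon$-separated. Apply Lemma 8(b) to its $n$ entries other than the one with index $i'$. We obtain a sequence $h_l$ following $\Delta$ that returns $y^j_i$ to $y_i$, takes $z_j$ to $z_{j+1}$, and fixes $y_3,\dots,y_n$. Along a subsequence, $h_ly_{i'}$ converges to a point that is $\Delta$-related to $y_{i'}$. Compose each $h_l$ with a sufficiently late term of the sequence given for $j$. This proves the assertion for $j+1$. The error merely passes between the first two entries and does not accumulate.

Consequently $(y,z_0)\to_{3t/2}(y',z_N)$ for some $y'$ within $6\epsilon$ of $y$. Since $\Delta$ is symmetric, the corresponding statement holds for the reversed chain.

Now let $\epsilon\to0$ along a sequence for which $z_0\to z$ and $z_N\to w$. Then $d(z,w)=t$. Suppose that $(y,z)$ is $3t$-separated. By (E), there are homeomorphisms $a$ tending to the identity that fix $y_2,\dots,y_n$ and take $z$ to $z_0$. Apply the preceding paragraph to the tuples $a(y,z)$ and pass to the limit. This gives $(y,z)\to_{2t}(y,w)$. If $(y,z)$ is $4t$-separated, then $(y,w)$ is $3t$-separated, and the reversed chains give $(y,w)\to_{2t}(y,z)$. \qed\enddemo

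\proclaim{Lemma 10} For every $x\in F_{n+1}$ and $\sigma>0$, the set $\{x'\,|\,x\to_\sigma x'\}$ is a neighborhood of $x$. \endproclaim

\demo{Proof} Let $z_*$ be an accumulation point, as $t\to0$, of the points $z$ from Lemma 9. The assertion, taken for all $\sigma$, is unchanged when a homeomorphism is applied to $x$. So we may assume that $x=(y,z_*)$. Choose $\eta>0$ such that $13\eta\leq\sigma$ and $x$ is $11\eta$-separated.

By (E), there are $t<\eta$, points $z,w$ as in Lemma 9, and a homeomorphism $g_0$ with $\|g_0\|<\eta$ and $g_0z=z_*$. Put $w_*=g_0w$. By (E) for pairs, $z_*$ has a neighborhood $W$ such that for each $z'\in W$ some $g$ with $\|g\|<2\eta$ takes $(z,w)$ to $(z',w_*)$. Conjugating Lemma 9 by $g$ gives
$$(y',z')\to_{6\eta}(y',w_*)\to_{6\eta}(y',z')$$
whenever $z'\in W$ and $(y',z')$ is $8\eta$-separated.

Let $(y',z')$ be sufficiently close to $x$. By (E), there is an $a$ with $ay=y'$, $\|a\|<\eta$ and $az_*\in W$. Then
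$$x\to_\eta(y',az_*)\to_{6\eta}(y',w_*)\to_{6\eta}(y',z').\qed$$
\enddemo

\proclaim{Theorem 3} A 2-homogeneous, chain compressible continuum is $n$-homogeneous for every $n$. \endproclaim

\demo{Proof} The circle is $n$-homogeneous for every $n$, so assume that $X$ is not a circle. By Ungar's theorems \cite{Un}, $X$ is locally connected and strongly 2-homogeneous. All but countably many local cut points of a continuum have order two \cite{Wh}. So if the homogeneous continuum $X$ had a local cut point, it would be a circle. Hence no finite set separates $X$, and every $F_k$ is connected. By induction it is enough to show that, if $X$ is strongly $n$-homogeneous and $n\geq2$, then the orbits in $F_{n+1}$ are open.

Let $B(x,\sigma)$ be the interior of the set in Lemma 10, and let $x'\in B(x,1)$. Suppose that homeomorphisms $g$ and $h$ satisfy $hx'\in B(gx,\sigma)$; initially both are the identity and $\sigma=1$. For any $\tau>0$, the open set $B(hx',\tau)$ contains $hx'$. It therefore contains $ugx$ for some $u$ with $\|u\|\leq\sigma$. Replace $g$ by $ug$, and repeat with the roles of $(g,x)$ and $(h,x')$ interchanged and with $\tau$ in place of $\sigma$.

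Each number $\tau$ bounds the next change of a homeomorphism that is already known when $\tau$ is chosen. So these numbers can be taken to decrease to zero so fast that both sequences converge in the completely metrizable group of homeomorphisms of $X$. The limits satisfy $gx=hx'$. Thus the orbit of $x$ contains $B(x,1)$. \qed\enddemo

\definition{Question 1} Is every 2-homogeneous continuum chain compressible? By Theorem 3, a positive answer would show that such a continuum is $n$-homogeneous for all $n$. \enddefinition

\definition{Question 2} Can CH be removed from Theorems 1 and 2? \enddefinition

\Refs
\widestnumber\key{KuK2}

\ref\key Anc \by F. D. Ancel \paper An alternative proof and applications of a theorem of E. G. Effros \jour Michigan Math. J. \vol 34 \yr 1987 \pages 39--55 \endref

\ref\key An \by R. D. Anderson \paper One-dimensional continuous curves and a homogeneity theorem \jour Ann. of Math. \vol 68 \yr 1958 \pages 1--16 \endref

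\ref\key Bes \by M. Bestvina \paper Characterizing $k$-dimensional universal Menger compacta \jour Mem. Amer. Math. Soc. \vol 71 \yr 1988 \issue 380 \endref

\ref\key Br \by M. Brown \paper Some applications of an approximation theorem for inverse limits \jour Proc. Amer. Math. Soc. \vol 11 \yr 1960 \pages 478--483 \endref

\ref\key Bu \by C. E. Burgess \paper Some theorems on $n$-homogeneous continua \jour Proc. Amer. Math. Soc. \vol 5 \yr 1954 \pages 136--143 \endref

\ref\key ChK \by V. A. Chatyrko and A. Karassev \paper From homogeneity to discrete homogeneity \paperinfo arXiv:2407.11815 \endref

\ref\key CF \by A. Clark and R. Fokkink \paper Bihomogeneity of solenoids \jour Algebr. Geom. Topol. \vol 2 \yr 2002 \pages 1--9 \endref

\ref\key Ef \by E. G. Effros \paper Transformation groups and $C^*$-algebras \jour Ann. of Math. \vol 81 \yr 1965 \pages 38--55 \endref

\ref\key Fe \by V. V. Fedorchuk \paper Bicompacta with noncoinciding dimensionalities \jour Soviet Math. Dokl. \vol 9 \yr 1968 \pages 1148--1150 \endref

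\ref\key Gl \by A. M. Gleason \paper Arcs in locally compact groups \jour Proc. Nat. Acad. Sci. U.S.A. \vol 36 \yr 1950 \pages 663--667 \endref

\ref\key HK \by J. E. Hart and K. Kunen \paper One dimensional locally connected S-spaces \jour Topology Appl. \vol 156 \yr 2009 \pages 601--609 \endref

\ref\key Ke \by J. Kennedy \paper A condition under which 2-homogeneity and representability are the same in continua \jour Fund. Math. \vol 121 \yr 1984 \pages 89--98 \endref

\ref\key KuG \by G. Kuperberg \paper Another homogeneous, non-bihomogeneous Peano continuum \paperinfo arXiv:math/9712206 \endref

\ref\key KuK1 \by K. Kuperberg \paper On the bihomogeneity problem of Knaster \jour Trans. Amer. Math. Soc. \vol 321 \yr 1990 \pages 129--143 \endref

\ref\key KuK2 \by K. Kuperberg \paper Bihomogeneity and Menger manifolds \paperinfo arXiv:math/9804085 \endref

\ref\key vM \by J. van Mill \paper A topological group having no homeomorphisms other than translations \jour Trans. Amer. Math. Soc. \vol 280 \yr 1983 \pages 491--498 \endref

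\ref\key Minc \by P. Minc \paper Solenoids and bihomogeneity \inbook Continua (Cincinnati, OH, 1994) \publ Dekker \yr 1995 \endref

\ref\key Un \by G. S. Ungar \paper On all kinds of homogeneous spaces \jour Trans. Amer. Math. Soc. \vol 212 \yr 1975 \pages 393--400 \endref

\ref\key Wh \by G. T. Whyburn \book Analytic Topology \publ Amer. Math. Soc. \yr 1942 \endref

\endRefs

\enddocument
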